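# Bose mixtures as quantum fields on several metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop correction to the Gross–Pitaevskii action of a nonuniform condensate contains a logarithm multiplied by the Seeley coefficient of the acoustic metric. A condensate with $N$ components has $N$ acoustic metrics, and gradients of its composition mix the modes that propagate on them. We find the Seeley coefficient of such a system in closed covariant form, for arbitrary four-dimensional metrics and arbitrary first-order mixing. This gives the logarithmic term for mixtures whose components move with a common velocity. For equal masses we also obtain the larger two-derivative terms, keeping the full Bogoliubov dispersion. In a symmetric binary mixture, the $r^{-7}$ tail of the spin response comes entirely from the mixing.

**1.** Mixtures of condensates show quantum corrections to mean-field theory very directly. These corrections bind dilute droplets [1], and the two sound branches of a binary condensate have been resolved [2]. The usual description adds to the Gross–Pitaevskii functional the zero-point energy of a uniform mixture [3], evaluated at the local densities. It ignores the effect of gradients on the zero-point motion.

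For one component much more is known. Ilinski and Stepanenko [4] treated the phonons as a scalar field on the acoustic metric and expressed the logarithmic part of the one-loop action through the Seeley coefficient. Braaten and Nieto [5] found the static two-derivative term and showed that the gradient expansion breaks down at fourth order. The phonon determinant was studied again in Ref. [6], and its logarithm gives an $r^{-7}$ force between impurities [7].

The method of Ref. [4] fails for two components, because the modes have different sound cones [8] and the wave operator is not a Laplacian. Heat-kernel methods have been extended to nonminimal operators with one light cone [9]. They also cover leading symbols equal to a single metric times a matrix [10], which includes the spatial operator of a static mixture but not a flow. For general matrix symbols Salcedo [11] gave a procedure and carried it out in two dimensions. The closest four-dimensional results are those of Ruf and Steinwachs [12], for a two-metric loop whose vertices are fixed by the mass tensor of a vector field, and of Avramidi [13], for the first two coefficients of $\mathrm{Tr}\,e^{-sD_1}e^{-tD_2}$. The idea of interpolating between two metrics is taken from these two papers.

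We show that the coefficient for any number of metrics, with any mixing, has a short expression. After one commutator identity, the mixing terms involve only the curvature of the interpolating metric and a few Poisson brackets. The result is Eqs. (16) and (17). Together with Eqs. (3) and (7), it extends the formula of Ref. [4] to $N$ components and adds the terms that dominate it. We know of no earlier derivation of Eqs. (16) and (17), or of Eq. (7) for a mixture.

**2.** We work at zero temperature, set $\hbar=1$, and start from

$$
S=\int dt\,d^3x\,\Big\{\sum_a\Big[i\psi_a^*\partial_t\psi_a-\frac{|\nabla\psi_a|^2}{2m_a}-V_a|\psi_a|^2\Big]-\frac12\sum_{a,b}l_{ab}|\psi_a|^2|\psi_b|^2\Big\}.\tag{1}
$$

The matrix $l$ is positive definite, and both $l$ and $V_a$ may depend on position and time. We consider backgrounds $\sqrt{\rho_a}\,e^{i\varphi_a}$ with $\rho_a>0$ and a common velocity $\mathbf v=\nabla\varphi_a/m_a$. These include all ground states, and every flow when $N=1$.

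We regard the one-loop correction $\Gamma_1$ as a functional of $\rho_a$ and $\mathbf v$. After the Legendre transformation with respect to $V_a$, the $\rho_a$ are the total densities. The background varies on a length $L$ much larger than the healing length $\xi$, and on the corresponding acoustic time. Ratios of masses and of sound speeds are held fixed, and there are no boundaries.

Put $\psi_a=e^{i\varphi_a}[\sqrt{\rho_a}+(\eta_a+i\zeta_a)/\sqrt2]$ and eliminate $V_a$ with the Gross–Pitaevskii equation. The quadratic Lagrangian is

$$
\mathcal L=-\eta\,\mathcal T\zeta-\tfrac12\zeta h\zeta-\tfrac12\eta(h+2M)\eta ,\tag{2}
$$

where

$$
\mathcal T=D_t+\tfrac12K,\qquad D_t=\partial_t+\mathbf v\cdot\nabla,\qquad K=\nabla\cdot\mathbf v,\qquad M_{ab}=\sqrt{\rho_a}\,l_{ab}\sqrt{\rho_b},
$$

and $h$ is diagonal, with $h_a=-\nabla^2/2m_a+U_a$ and $U_a=\nabla^2\sqrt{\rho_a}/(2m_a\sqrt{\rho_a})$. Note that $\mathcal T\sqrt{\rho_a}=h_a\sqrt{\rho_a}=0$.

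The form of $\Gamma_1$ follows from the standard matching of scales. Pass to imaginary time and split the modes at a wave number $\Lambda$ with $1/L\ll\Lambda\ll1/\xi$. Above $\Lambda$, expand in derivatives of the background. The term with $n$ derivatives is an integral over frequency and momentum. It vanishes for odd $n$, by parity and time reversal. At large momenta it converges for $n\ge2$, while $n=0$ needs the usual renormalization of $l$.

For $k\xi\ll1$ we may neglect $h$ beside $M$. This is the hydrodynamic theory, whose $n$th integrand is homogeneous of degree $-n$ in the four-momentum. The integrals with $n=0,2$ therefore converge at the origin, the one with $n=4$ is proportional to $\ln(1/\Lambda\xi)$, and the rest are suppressed by powers of $1/\Lambda L$. The modes below $\Lambda$ are hydrodynamic. They complete the first two integrals and add $\ln\Lambda L$ with the same coefficient. Hence

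$$
\Gamma_1=\int dt\,d^3x\,(\mathcal L_0+\mathcal L_2)+\frac{\mathcal A}{16\pi^2}\ln\frac L\xi+O(1).\tag{3}
$$

The explicit terms are of order $(L/\xi)^4$, $(L/\xi)^2$ and $\ln(L/\xi)$. The local terms need the full action (2). The coefficient $\mathcal A$ needs only the ultraviolet divergence of the hydrodynamic theory.

We begin with the local terms and, for this part only, take $m_a=1$. Let $c_a^2$ be the eigenvalues of $M$ and put $\kappa=k^2/2$. The Bogoliubov energies are $\epsilon_a=\sqrt{\kappa(\kappa+2c_a^2)}$, and $\mathcal L_0=-(8/15\pi^2)\sum_a c_a^5$ [3].

The Lagrangian (2) is invariant under rotations, reflections, time-dependent translations and time reversal. After integration by parts, $\mathcal L_2$ is therefore the sum of a term linear in $U$, a quadratic form in $\nabla M$, and a quadratic form in $D_tM$ and $\partial_iv_j$. Each can be found on a simple background. Below, the elements of $\nabla M$ and $D_tM$ refer to the local eigenbasis of $M$.

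A constant $U$ shifts the energy density by $\mathrm{tr}(Un')$. Here $n'=M^{3/2}/3\pi^2$ is the matrix of depleted densities.

A static perturbation $\delta M$ with wave vector $\mathbf Q$ shifts it by

$$
-\sum_{a,b}|\delta M_{ab}|^2\int\frac{d\omega\,d^3k}{(2\pi)^4}\,F_a(\mathbf k)F_b(\mathbf k+\mathbf Q),\qquad F_a=\frac{\kappa}{\omega^2+\epsilon_a^2}.
$$

The coefficient of $Q^2|\delta M_{ab}|^2$ is $\frac16\int\nabla_kF_a\cdot\nabla_kF_b$. The substitutions $\omega=\kappa y$ and $\kappa=2x^2/(1+y^2)$ factorize this integral:

$$
\int\frac{d\omega\,d^3k}{(2\pi)^4}\nabla_kF_a\cdot\nabla_kF_b=\frac1{\pi^3}\int_{-\infty}^{\infty}\frac{(1-y^2)^2dy}{(1+y^2)^{7/2}}\int_0^\infty\frac{x^6dx}{(x^2+c_a^2)^2(x^2+c_b^2)^2}=\frac1{\pi^3}\cdot\frac{14}{15}\cdot\frac{\pi(1+z_{ab})}{4(c_a+c_b)},\tag{4}
$$

where

$$
z_{ab}=\frac{c_ac_b}{(c_a+c_b)^2}.
$$

Finally, take a uniform $M(t)$ and a velocity linear in $\mathbf x$. Each plane wave evolves separately, with $\dot\kappa/\kappa=-2\hat k_i\hat k_j\partial_iv_j$. The second-order adiabatic Lagrangian is $\sum_n|\langle n|\dot H|0\rangle|^2/(E_n-E_0)^3$ [14]. Since $\langle\eta_a^2\rangle=\kappa/2\epsilon_a$ and $\langle\zeta_a^2\rangle=\epsilon_a/2\kappa$, the amplitude with which $\dot H$ creates a pair is $\kappa P_{ab}/\sqrt{\epsilon_a\epsilon_b}$, where $P=\dot M-M\dot\kappa/\kappa$. The Lagrangian is thus

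$$
\frac12\sum_{a,b}\int\frac{d^3k}{(2\pi)^3}\frac{\kappa^2P_{ab}^2}{\epsilon_a\epsilon_b(\epsilon_a+\epsilon_b)^3}=\frac1{12\pi^2}\sum_{a,b}\frac{\langle P_{ab}^2\rangle}{(c_a+c_b)^3}.\tag{5}
$$

The radial integral is elementary in the variable $(\epsilon_a+\epsilon_b)/k$. With $\sigma_{ij}$ the traceless part of $\partial_iv_j$, the angular average is

$$
\langle P_{ab}^2\rangle=\big(D_tM+\tfrac23KM\big)_{ab}^2+\tfrac8{15}\,\delta_{ab}\,c_a^4\,\sigma_{ij}\sigma_{ij}.\tag{6}
$$

Adding the three contributions gives

$$
\pi^2\mathcal L_2=-\frac13\mathrm{tr}\,(UM^{3/2})-\frac7{180}\sum_{a,b}\frac{1+z_{ab}}{c_a+c_b}\,|(\nabla M)_{ab}|^2+\frac1{12}\sum_{a,b}\frac{(D_tM+\frac23KM)_{ab}^2}{(c_a+c_b)^3}+\frac{\sigma_{ij}\sigma_{ij}}{180}\sum_ac_a .\tag{7}
$$

Two known limits test this formula. For one static component with constant $l$, it gives $\mathcal L_2=17c(\nabla c)^2/72\pi^2$, which is the result of Ref. [5]. For a trace of component 2 in a uniform component 1, it gives

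$$
\mathcal L_2=\Big(\frac16-\frac7{90}\Big)\frac{l_{12}^2\rho_1}{\pi^2c_1}(\nabla\sqrt{\rho_2})^2 .
$$

This is a mass shift $8l_{12}^2\rho_1/45\pi^2c_1$, the known value for the Bose polaron [15].

We turn to the logarithm, now for arbitrary masses. Drop $h$ beside $M$ in Eq. (2), integrate out $\eta$, and put $\zeta_a=\sqrt{2\rho_a}\,\alpha_a$. This gives

$$
\mathcal L=\tfrac12D_t\alpha\;l^{-1}D_t\alpha-\tfrac12\sum_a\frac{\rho_a}{m_a}(\nabla\alpha_a)^2 .
$$

At each point choose a matrix $F$ with $F^Tl^{-1}F=1$ and $F^T\mathrm{diag}(\rho_a/m_a)F=\mathrm{diag}(c_a^2)$. We assume that $F$ is smooth. This holds when the speeds are distinct, as they always are for two components with $l_{12}\neq0$.

Put $\alpha=F\phi$ and $A_\mu=F^{-1}\partial_\mu F$. In imaginary time, with $\mathbf v$ rotated as well, the Lagrangian is $\frac12(\partial_\mu\phi+A_\mu\phi)^TZ^{\mu\nu}(\partial_\nu\phi+A_\nu\phi)$. The matrix $Z^{\mu\nu}=\mathrm{diag}(g_a^{\mu\nu})$ contains the acoustic metrics,

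$$
q_a\equiv g_a^{\mu\nu}k_\mu k_\nu=\Omega^2+c_a^2\mathbf k^2,\qquad\Omega=\omega+\mathbf v\cdot\mathbf k .
$$

The wave operator is

$$
\mathcal D=-\partial_\mu Z^{\mu\nu}\partial_\nu+X^\mu\partial_\mu+\tfrac12(\partial_\mu X^\mu)+Y,\tag{8}
$$

with an antisymmetric matrix $X^\mu$ and a symmetric matrix $Y$:

$$
X^\mu=A_\nu^TZ^{\nu\mu}-Z^{\mu\nu}A_\nu,\qquad Y=A_\mu^TZ^{\mu\nu}A_\nu-\tfrac12\partial_\mu\big(Z^{\mu\nu}A_\nu+A_\nu^TZ^{\nu\mu}\big).\tag{9}
$$

The calculation that follows uses neither Eq. (9) nor the acoustic form of the metrics. It holds for any Riemannian metrics $g_a$ and any $X$ and $Y$.

The quantity $\mathcal A/16\pi^2$ is the $s$-independent term of $\mathrm{Tr}\,e^{-s\mathcal D}$ as $s\to0$. To return to real time, one replaces $d\tau$ by $dt$ and inserts $-1$ for each pair of factors $\partial_\tau$ or $\mathbf v$.

The diagonal entries of $\mathcal D$ are Laplace operators,

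$$
D_a=g_a^{1/4}(-\nabla_a^2+E_a)\,g_a^{-1/4},\qquad E_a=Y_{aa}+g_a^{1/4}\nabla_a^2\,g_a^{-1/4},\tag{10}
$$

where $g_a=\det g_{a\,\mu\nu}$. With $R>0$ on a sphere, their Seeley coefficients are [16]

$$
\mathcal A_a=\int d^4x\sqrt{g}\,\Big[\tfrac12\big(E-\tfrac16R\big)^2+\tfrac1{180}\big(R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}-R_{\mu\nu}R^{\mu\nu}\big)\Big]_a .\tag{11}
$$

For the off-diagonal entries we use Weyl symbols. The symbol of a product is $fg+\frac i2\{f,g\}+\dots$, where $\{f,g\}=\partial_xf\,\partial_kg-\partial_kf\,\partial_xg$. For a function of degree $-4$ in the four-momentum, write

$$
\oint f=\frac1{2\pi^2}\int d^4x\int_{|k|=1}f .
$$

The residue of an operator, denoted res, is $\oint$ of the trace of the degree $-4$ part of its symbol. It is the coefficient of $(\ln\Lambda)/8\pi^2$ in the operator trace. The residue is cyclic [17], and correspondingly $\oint\{f,g\}=0$, so brackets may be integrated by parts.

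Varying the heat trace gives $\delta\mathcal A=-\mathrm{res}(\mathcal D^{-1}\delta\mathcal D)$. In particular, pointwise linear changes of the fields leave $\mathcal A$ unchanged. Write $\mathcal D=D+B$ with $D=\mathrm{diag}(D_a)$, and integrate the variation along $D+tB$:

$$
\mathcal A=\sum_a\mathcal A_a+\tfrac12\,\mathrm{res}(D^{-1}B)^2-\tfrac13\,\mathrm{res}(D^{-1}B)^3+\tfrac14\,\mathrm{res}(D^{-1}B)^4 .\tag{12}
$$

The linear term vanishes because $B$ is off-diagonal. Higher powers have order below $-4$. The symbol of $B$ is $ip+Y'$, where $p=X^\mu k_\mu$ and $Y'$ is the off-diagonal part of $Y$.

The quadratic term is $\sum_{a<b}\mathcal A_{ab}$, with

$$
\mathcal A_{ab}=\mathrm{res}\big[D_a^{-1}(i\hat p+Y)D_b^{-1}(-i\hat p+Y)\big].
$$

Within one pair, $X$, $p$ and $Y$ stand for their $ab$ entries. Define

$$
\lambda_a=\{\ln q_a,p\},\qquad\lambda_b=\{\ln q_b,p\},\qquad\gamma=\{\ln q_a,\ln q_b\}.
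$$

The symbol of $D_a^{-1}$ is $1/q_a$, with no term of degree $-3$. The part of $\mathcal A_{ab}$ quadratic in $Y$ is therefore $\oint Y^2/q_aq_b$. The part linear in $Y$ needs one bracket:

$$
-\oint\Big[\frac Y{q_b}\Big\{\frac1{q_a},p\Big\}+\frac p{q_a}\Big\{\frac1{q_b},Y\Big\}\Big]=\oint\frac{Y(\lambda_a-\lambda_b-p\gamma)}{q_aq_b}.\tag{13}
$$

The remaining part lies two orders below its leading symbol. Cyclicity gives

$$
\mathrm{res}(D_a^{-1}\hat pD_b^{-1}\hat p)=\tfrac12\mathrm{res}\big([\hat p,D_a^{-1}][\hat p,D_b^{-1}]\big)+\tfrac12\mathrm{res}\big(\hat p^2(D_a^{-1}D_b^{-1}+D_b^{-1}D_a^{-1})\big).\tag{14}
$$

The first term has order $-4$ and equals $-\frac12\oint\lambda_a\lambda_b/q_aq_b$.

In the second term write $D_a^{-1}D_b^{-1}=\int_0^\infty ds\,dt\,e^{I}e^{J}$, with $I=-sD_a$ and $J=-tD_b$. Since $s,t\sim k^{-2}$, every commutator lowers the order by one. The Baker–Campbell–Hausdorff formula gives, to the accuracy needed,

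$$
\tfrac12(e^Ie^J+e^Je^I)=e^{I+J}\Big(1+\tfrac18[I,J]^2+\tfrac1{12}\big[I-J,[I,J]\big]\Big).
$$

The leading term integrates to $\int_0^1du\,D_u^{-2}$, where $D_u=(1-u)D_a+uD_b$. In the two corrections we may replace operators by their leading symbols. With $\Sigma=\{q_a,q_b\}=q_aq_b\gamma$, they integrate to

$$
-\frac{\Sigma^2}{2q_a^3q_b^3}+\frac{\{q_a,\Sigma\}}{6q_a^3q_b^2}-\frac{\{q_b,\Sigma\}}{6q_a^2q_b^3}=\frac{\{\ln(q_a/q_b),\gamma\}-\gamma^2}{6q_aq_b}.
$$

Multiply by $p^2$ and integrate by parts, using

$$
\Big\{\ln\frac{q_a}{q_b},\frac{p^2}{q_aq_b}\Big\}=\frac{2p(\lambda_a-\lambda_b-p\gamma)}{q_aq_b}.
$$

The corrections then contribute $\oint[\frac16p^2\gamma^2-\frac13p\gamma(\lambda_a-\lambda_b)]/q_aq_b$.

Only $\mathrm{res}(\hat p^2D_u^{-2})$ remains, and it involves a single metric. Indeed $D_u$ has the form (10), with $g_u^{\mu\nu}=(1-u)g_a^{\mu\nu}+ug_b^{\mu\nu}$ and with $(1-u)Y_{aa}+uY_{bb}$ in place of $Y_{aa}$. The preceding heat coefficient gives $\mathrm{res}\,D_u^{-1}=\int\sqrt g\,(R/6-E)$ [16].

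Now add $\varepsilon\hat p^2$ to $D_u$. Its quadratic form on scalars is $\varepsilon\int\sqrt g\,(X\cdot\nabla f+\frac12f\,\nabla\cdot X)^2$. Allowing for the change of the volume element, we find to first order

$$
\delta g^{\mu\nu}=\varepsilon X^\mu X^\nu,\qquad\delta E=\varepsilon\big[\tfrac14(\nabla\cdot X)^2-\tfrac12\nabla\cdot(X\,\nabla\cdot X)+\tfrac14\nabla^2X^2\big].
$$

The last two terms of $\delta E$ are divergences. Differentiating $\mathrm{res}(D_u+\varepsilon\hat p^2)^{-1}$ at $\varepsilon=0$ therefore gives

$$
\mathrm{res}(\hat p^2D_u^{-2})=\int d^4x\sqrt g\,\big[\tfrac14(\nabla\cdot X)^2-\tfrac16G_{\mu\nu}X^\mu X^\nu-\tfrac12EX^2\big]_u,\tag{15}
$$

where $G_{\mu\nu}$ is the Einstein tensor of $g_u$. Collecting the pieces, we have

$$
\boxed{\begin{aligned}\mathcal A_{ab}={}&\int_0^1du\int d^4x\sqrt g\,\Big[\tfrac14(\nabla\cdot X)^2-\tfrac16G_{\mu\nu}X^\mu X^\nu-\tfrac12EX^2\Big]_u\\&+\oint\frac1{q_aq_b}\Big[Y^2+Y(\lambda_a-\lambda_b-p\gamma)-\tfrac12\lambda_a\lambda_b-\tfrac13p\gamma(\lambda_a-\lambda_b)+\tfrac16p^2\gamma^2\Big].\end{aligned}}\tag{16}
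$$

The last two terms of Eq. (12) need at most one bracket. Return to matrix notation, with $q=\mathrm{diag}(q_a)$ and $y=q^{-1}p$. The symbol of $D^{-1}B$ is $iy+q^{-1}Y'-\frac12\{q^{-1},p\}+\dots$, and so

$$
\boxed{\mathcal A=\sum_a\mathcal A_a+\sum_{a<b}\mathcal A_{ab}+\oint\mathrm{tr}\Big[y^2\big(q^{-1}Y'-\tfrac12\{q^{-1},p\}\big)-\tfrac16\{y,y\}\,y+\tfrac14y^4\Big].}\tag{17}
$$

Equations (16) and (17) are our main result. Each term is covariant, and no expansion in the amplitude of the background or in the difference of the metrics has been made.

For $N=1$ only Eq. (11) survives. Evaluated in the conformal frame where $\alpha$ is a minimally coupled scalar, it is the curvature-squared expression of Ref. [4], with two amendments. The potential $E\propto\dot\varphi$ of that paper is absent, since a constant shift of the phase costs no action. The logarithm is $\ln(L/\xi)$, as in Ref. [7]. The gas parameter, which appears under the logarithm in Ref. [4], is a constant factor of the quadratic action and can be absorbed into the fields.

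We can test Eq. (16) in two ways. First let the metrics coincide. Then $\gamma=0$ and $\lambda_a=\lambda_b=-2\hat k^\mu\hat k^\nu\nabla_\mu X_\nu$. Averaging over the sphere and integrating by parts gives

$$
\mathcal A_{ab}=\int\sqrt g\,\Big[Y^2-\tfrac14X^2\big(E_a+E_b-\tfrac13R\big)-\tfrac1{24}(\nabla_\mu X_\nu-\nabla_\nu X_\mu)^2\Big].
$$

These are the quadratic terms of the standard coefficient [16] for the connection $-X/2$. The last term of Eq. (17) supplies its cubic and quartic terms.

The second test involves $\gamma$. Take $D_b=-\partial^2$, $D_a=e^fD_be^f$ and $B_{ab}=e^f\,n\cdot\partial$ with a constant vector $n$. This is a field redefinition of a translation-invariant system, so $\mathcal A_{ab}$ must vanish. The second line of Eq. (16) gives $\frac1{36}\int[n^2(\partial f)^2-13(n\cdot\partial f)^2]$, and the first line gives the opposite.

We now return to physical variables for two components with constant couplings. Here $F=l^{1/2}O$, where $O$ is the rotation through an angle $\vartheta$ that diagonalizes

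$$
C=l^{1/2}\,\mathrm{diag}(\rho_a/m_a)\,l^{1/2}.
$$

The continuity equations give $D_tC=-KC$. Hence $D_t\vartheta=0$ and $D_tw_a=-Kw_a$, where $w_a=c_a^2$. By Eq. (9), $X$ is purely spatial and

$$
\mathbf X=(w_1+w_2)\nabla\vartheta,\quad Y_{12}=\tfrac12\nabla\cdot[(w_1-w_2)\nabla\vartheta],\quad Y_{11}=w_2(\nabla\vartheta)^2,\quad Y_{22}=w_1(\nabla\vartheta)^2 .
$$

With $W_{ij}=K\delta_{ij}+2\partial_iv_j$, the brackets are

$$
\begin{aligned}
q_a\lambda_a&=\mathbf k^2\,\mathbf X\cdot\nabla w_a-2w_ak_ik_j\partial_iX_j+2\Omega\,k_iW_{ij}X_j,\\
q_1q_2\gamma&=2\mathbf k^2\,\mathbf k\cdot(w_2\nabla w_1-w_1\nabla w_2)-2\Omega(w_1-w_2)\,k_iW_{ij}k_j .
\end{aligned}\tag{18}
$$

The metric $g_u$ is the acoustic metric with $c^2=(1-u)w_1+uw_2$. The last term of Eq. (17) reduces to $\frac12\oint p^4/q_1^2q_2^2$.

The operation $\oint$ is now an average over the direction of $\mathbf k$ at $|\mathbf k|=1$, followed by $\frac2\pi\int d^4x\,d\Omega$. All frequency integrals follow from

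$$
\frac2\pi\int\frac{d\Omega}{q_1q_2}=\frac2{c_1c_2(c_1+c_2)}\equiv J_0\tag{19}
$$

by differentiating with respect to $w_a$ and using $\Omega^2=q_1-w_1$. The full nonlinear $\mathcal A$ is thus explicit for every such flow, with coefficients rational in $c_1$ and $c_2$.

As an example, take a weak static modulation $\delta C$, and write $S=w_1+w_2$, $\Delta=w_1-w_2$ and $z=z_{12}$. To second order in $\vartheta$, Eq. (16) is $\int(\nabla^2\vartheta)^2$ times

$$
\tfrac14(S^2+\Delta^2)J_0-\frac{S\Delta\,(c_1-c_2)}{3c_1c_2(c_1+c_2)^2}-\frac{2S^2(1+z)}{5c_1c_2(c_1+c_2)}=\frac{2\Delta^2(2+2z+3z^2)}{15c_1c_2(c_1+c_2)} .
$$

The three terms on the left come from $\frac14(\nabla\cdot X)^2+Y^2$, from $Y(\lambda_1-\lambda_2)$, and from $-\frac12\lambda_1\lambda_2$. Equation (11) adds $(\frac{25}{288}+\frac1{360})(\nabla^2w_a)^2/c_a^3$ for each mode. Since $\delta C_{12}=\Delta\,\vartheta$, the two results combine into

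$$
\mathcal A=\int d^4x\sum_{a,b}\frac{2+2z_{ab}+3z_{ab}^2}{15\,c_ac_b(c_a+c_b)}\,(\nabla^2\delta C_{ab})^2 .\tag{20}
$$

The diagonal coefficient, $43/480c_a^3$, agrees with Ref. [7].

Consider a symmetric mixture, with $m_a=1$, $l_{11}=l_{22}$ and $\rho_{1,2}=\bar\rho(1\pm\nu)$. Its density and spin sound speeds are given by $c_\pm^2=(l_{11}\pm l_{12})\bar\rho$. A spin modulation $\nu$ gives $\delta C_{+-}=c_+c_-\nu$ and leaves both metrics unchanged to first order. A sum of one Seeley coefficient for each metric would therefore give no logarithm at order $\nu^2$.

In Eq. (20) the logarithm is present. At wave number $Q$ we have $L=1/Q$, and the Fourier transform of $Q^4\ln Q$ is $-30/\pi r^7$. The energy thus contains $\frac12\iint\nu(\mathbf x)\,w(|\mathbf x-\mathbf y|)\,\nu(\mathbf y)$, with

$$
w(r)\simeq-\frac{c_+c_-\,(2+2z+3z^2)}{2\pi^3(c_++c_-)\,r^7},\qquad r\gg\xi .\tag{21}
$$

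This tail describes the exchange of one density phonon and one spin phonon.

Varying the total action gives the equations for the equilibrium profiles,

$$
-\frac{\nabla^2\sqrt{\rho_a}}{2m_a\sqrt{\rho_a}}+V_a+\sum_bl_{ab}\rho_b-\frac{\delta\Gamma_1}{\delta\rho_a}=\mu_a ,\tag{22}
$$

with $\Gamma_1$ given by Eqs. (3), (7) and (17). The variation with respect to relative velocities vanishes here by time reversal. Keeping only $\mathcal L_0$ gives back the local density equations of Ref. [3].

**3.** We have found the Seeley coefficient for any number of scalar fields that propagate on different four-dimensional metrics and mix through first-order terms. For a condensate, it gives the one-loop logarithm for any number of components with a common velocity. For equal masses, Eq. (7) gives the complete two-derivative correction as well. The logarithm is not a sum over the metrics, and in the spin channel of a symmetric mixture the mixing is its only source at quadratic order.

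The derivation has three limits. Equation (3) rests on the usual matching argument of effective field theory and does not apply near edges or vortex cores. As in Ref. [4], the four-derivative remainder without a logarithm is not computed. Finally, with counterflow the leading symbol generally cannot be diagonalized into metrics, so Eq. (17) does not cover that case.
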